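\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\bias}{bias}

\title[A short proof of the $U^4$-inverse theorem]{A short proof of the quantitative $U^4$-inverse theorem\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

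\begin{document}

\begin{abstract}
We give a short proof of the inverse theorem for the Gowers $U^4$-norm over $\F_p^n$, for every prime $p$ and with quasipolynomial bounds. We quote only two results: the Freiman-type theorem for approximate homomorphisms and the $U^3$-inverse theorem. The main task is to show that a matrix-valued map which is often additive up to low rank is often close in rank to an affine map. We do this by \emph{factorization} of the low-rank error through a random generalized inverse, followed by \emph{linearization} of the factors one at a time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The inverse theorem for the Gowers norms over finite fields says that a bounded function on $\F_p^n$ with large $U^{k+1}$-norm correlates with a polynomial phase of degree at most $k$. The case $k=2$ is due to Green and Tao \cite{GT08} and Samorodnitsky \cite{Sam07}, and is now known with polynomial bounds by work of Gowers, Green, Manners, and Tao \cite{GGMT1,GGMT2}. The general case was proved, without bounds, by Bergelson, Tao, and Ziegler \cite{BTZ10,TZ10,TZ12}. In low characteristic it requires non-classical polynomials.

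The first bounds for the $U^4$-norm were triply exponential. Gowers and Mili\'cevi\'c \cite{GM17} obtained them for $p\geq5$, and Tidor \cite{Tid22} extended their result to $p=2,3$. Mili\'cevi\'c \cite{Mil24} later proved quasipolynomial bounds. Very recently Peluse \cite{Pel26} gave a shorter proof for $p\geq 5$ with an exponential bound, and Green and Peluse \cite{GP26} proved polynomial bounds for all $p$.

All of these proofs are long. Here we give one whose main step, Section~\ref{sec:rank}, takes about two pages and consists of linear algebra, the pigeonhole principle, and a fixed number of applications of the Freiman-type theorem.

\subsection{Statement of main result}

Throughout, $V=\F_p^n$, $e(t)=e^{2\pi it}$, and $\omega=e(1/p)$. We regard $\F_p$ as the subgroup $\frac1p\Z/\Z$ of $\R/\Z$. Multiplicative and additive derivatives are denoted by $\partial_hf(x)=f(x+h)\ol{f(x)}$ and $\Delta_hP(x)=P(x+h)-P(x)$.

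\begin{defn}
The \textbf{Gowers norms} of $f\colon V\to\C$ are given by
\[\|f\|_{U^k}^{2^k}=\E_{x,h_1,\ldots,h_k\in V}\,\partial_{h_1}\cdots\partial_{h_k}f(x).\]
A map $P\colon V\to\R/\Z$ is a \textbf{polynomial} of degree at most $k$ if all of its $(k+1)$-fold additive derivatives vanish. It is \textbf{classical} if its values lie in $\F_p$.
\end{defn}

\begin{thm}
\label{thm:inverse}
Let $p$ be a prime and $0<\delta<1$. If $f\colon V\to\C$ is 1-bounded and $\|f\|_{U^4}>\delta$, then there is a polynomial $P\colon V\to\R/\Z$ of degree at most $3$, classical when $p\geq3$, such that
\[\abs{\E_{x\in V}f(x)e(-P(x))}\geq\exp\left(-O_p\left(\log(2/\delta)^{O(1)}\right)\right).\]
\end{thm}

This contains the main theorem of \cite{Tid22}, which has the same conclusion with a triply exponential bound. Our bound has the same shape as that of \cite{Mil24} and is weaker than that of \cite{GP26}. What is new is the proof.

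\subsection{Proof strategy}

For many $h$, the $U^3$-inverse theorem attaches to $\partial_hf$ a quadratic phase, and hence a matrix. The Cauchy--Schwarz inequality shows that these matrices are often additive in $h$ up to low rank. We arrive at three matrix-valued functions such that
\[\Phi=\Phi_1(x_1)+\Phi_2(x_2)+\Phi_3(x_3)\]
has rank at most $r$ for many triples with $x_1+x_2+x_3=0$. We want to show that $\Phi_1$ is often close in rank to an affine map. If $r=0$ this is the Freiman-type theorem, and we reduce to that case.

\medskip

\noindent\textbf{Factorization:} A matrix $D$ of rank at most $r$ satisfies $D=(DX)(YD)$ with probability at least $p^{-2r^2}$, where $X$ and $Y$ are random matrices with $r$ columns and $r$ rows respectively. One choice of $X,Y$ therefore works for many triples. Since $DX$ and $YD$ are linear in $D$, we obtain
\[\Phi=\bigl(A_1(x_1)+A_2(x_2)+A_3(x_3)\bigr)\bigl(B_1(x_1)+B_2(x_2)+B_3(x_3)\bigr).\]

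\medskip

\noindent\textbf{Linearization:} Call the second factor $B$, and compare two triples with the same $x_1$. We find an $r\times r$ matrix $\Pi$ such that $(I-\Pi)B$ depends only on $x_1$, while $A_1\Pi$ is an approximate homomorphism in the usual sense. Thus $A_1(I-\Pi)B$ is a low-rank term that can be absorbed into $\Phi_1$, and $A_1\Pi$ can be taken to be affine. The same step applies to each of the six functions $A_j,B_j$.

\medskip

What is left of the error is bilinear in $(x_1,x_2)$, and the symmetry argument of Green and Tao disposes of it. The resulting affine map gives a trilinear form that correlates with the third derivative of $f$. We symmetrize this form, integrate it to a cubic, and use the $U^3$-inverse theorem once more.

\subsection{Relation to earlier work}

The problem about matrices was studied by Kazhdan and Ziegler \cite{KZ18}, who approached it using the inverse theorem. It was solved directly by Mili\'cevi\'c \cite{Mil24} and by Green and Peluse \cite{GP26}. The latter paper is the closest to ours. Our Theorem~\ref{thm:rank} is a quantitatively weaker form of its Proposition~1.2, it also exploits the symmetry of $x_1+x_2+x_3=0$, and our Section~\ref{sec:main} is the standard deduction found in its Section~2. (It also reports a manuscript of Albinhassan, Kelbel, Mercuri, and Michalewski on the case $p\geq5$, which we have not seen.)

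The saving is in the solution of the matrix problem. Green and Peluse prove an entropic covering theorem for subspaces and then carry out a cohomological argument over four sections. Mili\'cevi\'c uses an abstract Balog--Szemer\'edi--Gowers theorem, a bilinear Bogolyubov argument, algebraic regularity, and an extension theorem for bilinear varieties. The proofs in \cite{GM17,Pel26}, on the first of which \cite{Tid22} depends, likewise need a higher-order Bogolyubov theorem and an extension theorem. None of these tools appears below. The identity $D=DXYD$ is a form of the skeleton decomposition from numerical linear algebra \cite{GTZ97}; its use here and the linearization step are, as far as we know, new.

The treatment of $p=2,3$ rests on two observations of Tidor \cite{Tid22}, which we reprove. A positivity lemma replaces his handling of the lower-order terms, and an explicit formula replaces his counting argument for integration.

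\medskip

\noindent\textbf{Structure of paper.} Section~\ref{sec:prelim} states the two quoted results and proves three standard lemmas. Section~\ref{sec:rank} solves the matrix problem, and Section~\ref{sec:sym} passes from trilinear forms to cubics. Theorem~\ref{thm:inverse} is deduced in Section~\ref{sec:main}, and Section~\ref{sec:concl} comments on the bounds.

\section{Preliminaries}
\label{sec:prelim}

Fix $p$ and $\delta$. We call a quantity \textbf{small} if it is $O_p(\log(2/\delta)^{O(1)})$, and \textbf{large} if it is at least $p^{-s}$ for some small $s$. A set is large if its density in the ambient space is large. In each statement the implied constants in the conclusion depend on those in the hypotheses. Each statement is invoked only $O(1)$ times.

These are the two results that we quote.

\begin{thm}[\cite{GGMT1,GGMT2}]
\label{thm:quoted}
There is a constant $C=C_p$ such that the following hold for $0<\alpha\leq1$.
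\begin{enumerate}
\item[(i)] Let $u$ be a map from $S\subseteq V$ to a finite-dimensional $\F_p$-vector space. Suppose that at least $\alpha|V|^3$ quadruples in $S^4$ satisfy $a+b=c+d$ and $u(a)+u(b)=u(c)+u(d)$. Then $u$ agrees with an affine map at $(\alpha/2)^C|V|$ or more points of $S$.
\item[(ii)] If $g\colon V\to\C$ is 1-bounded and $\|g\|_{U^3}\geq\alpha$, then $\abs{\E_xg(x)e(-Q(x))}\geq(\alpha/2)^C$ for some polynomial $Q$ of degree at most $2$, which is classical when $p\geq3$.
\end{enumerate}
\end{thm}

Part (i) is the usual combination of the Balog--Szemer\'edi--Gowers theorem with Marton's conjecture, and (ii) is the $U^3$-inverse theorem; see also \cite[Proposition 1.4 and Theorem 2.1]{GP26}.

The \textbf{bias} of a multilinear form $T$ is $\bias T=\E\,\omega^T$. We identify a matrix $M$ with the bilinear form $a^{\mathsf T}Mb$, whose bias is $p^{-\rank M}$. If $P$ has degree at most $k$, then $d^kP(h_1,\ldots,h_k)=\Delta_{h_1}\cdots\Delta_{h_k}P(x)$ is independent of $x$ and additive in each $h_i$, so it is an $\F_p$-valued $k$-linear form. For $Q$ of degree at most $2$ we have
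\begin{equation}
\label{eq:gauss}
\abs{\E_xe(Q(x))}^4\leq\|e(Q)\|_{U^2}^4=p^{-\rank d^2Q}.
\end{equation}
For 1-bounded $g,g'$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:box}
\abs{\E_{x,y}\,g(x)g'(y)F(x,y)}^4\leq\E_{x,x',y,y'}F(x,y)\ol{F(x,y')}\,\ol{F(x',y)}F(x',y').
\end{equation}

The first lemma is the symmetry argument of Green and Tao \cite{GT08}.

\begin{lemma}
\label{lem:sym}
For each $\theta$ in a finite set, let $C_\theta$ be a bilinear form on $V$ and let $g_\theta,g'_\theta,g''_\theta\colon V\to\C$ be 1-bounded. Then
\[\abs{\E_\theta\E_{a,b}\,g_\theta(a)g'_\theta(b)g''_\theta(a+b)\omega^{-C_\theta(a,b)}}^8\leq\E_\theta\E_{a,b}\,\omega^{C_\theta(a,b)-C_\theta(b,a)}.\]
\end{lemma}

\begin{proof}
By H\"older's inequality it suffices to treat a single $\theta$. Write the left-hand side as $\gamma^8$. The Cauchy--Schwarz inequality in $b$ gives
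\[\gamma^2\leq\E_{a,a',b}\,g(a)\ol{g(a')}g''(a+b)\ol{g''(a'+b)}\omega^{-C(a-a',b)}.\]
Substitute $b=s-a-a'$ and fix the best $s$. The exponent becomes $C(a,a')-C(a',a)$ plus a function of $a$ plus a function of $a'$, and each of the other factors depends on only one of $a,a'$. Now apply \eqref{eq:box} with $F(a,a')=\omega^{C(a,a')-C(a',a)}$, for which the right-hand side of \eqref{eq:box} equals $\E F$.
\end{proof}

The second lemma is known with better bounds \cite{AKZ21,CM22,Lam25}. We include a quick proof, using the idea of Haramaty and Shpilka \cite{HS10} of restricting to the kernels of one slice.

\begin{lemma}
\label{lem:slice}
A trilinear form $T\colon V_1\times V_2\times V_3\to\F_p$ with large bias vanishes on $U_1\times U_2\times U_3$ for some subspaces $U_i\leq V_i$ of small codimension.
\end{lemma}

\begin{proof}
Write $T_h=T(h,\cdot,\cdot)$ and $\beta=\bias T=\E_hp^{-\rank T_h}$. If the subspace $\{h:T_h=0\}$ has density at least $\beta/2$, we are done. Otherwise some $T_{h_0}\neq0$ has rank at most $\log_p(2/\beta)$, and we replace $V_2,V_3$ by its left and right kernels. We claim that this multiplies the bias by at least $4/3$. As the bias is at most $1$, the process then stops after a small number of steps, proving the lemma.

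Fix $h$. In bases adapted to the two kernels,
\[T_{h+\lambda h_0}=\begin{pmatrix}C_{11}+\lambda J&C_{12}\\C_{21}&C_{22}\end{pmatrix}\qquad(\lambda\in\F_p),\]
where $J\neq0$ and $C_{22}$ is the restriction of $T_h$. This matrix has rank at least $s=\rank C_{22}$. Equality requires that $C_{12}=ZC_{22}$ for some $Z$, which we choose independently of $\lambda$, and row reduction then forces $C_{11}+\lambda J=ZC_{21}$. So equality holds for at most one $\lambda$, and
\[\E_\lambda\, p^{-\rank T_{h+\lambda h_0}}\leq\left(\frac1p+\frac{p-1}{p^2}\right)p^{-s}\leq\frac34p^{-s}.\]
Averaging over $h$ proves the claim.
\end{proof}

For $f\colon V\to\C$ and a $k$-linear form $T$ on $V$, where $k\geq2$, put
\[\Lambda_f(T)=\E_{x,h_1,\ldots,h_k}\,\partial_{h_1}\cdots\partial_{h_k}f(x)\,\omega^{-T(h_1,\ldots,h_k)}.\]
Note that $\Lambda_f(d^kP)=\|fe(-P)\|_{U^k}^{2^k}$ when $P$ has degree at most $k$. The third lemma absorbs the low-rank errors in Sections~\ref{sec:sym} and~\ref{sec:main}.

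\begin{lemma}
\label{lem:positive}
We have $\Lambda_f(T)\geq0$. If $T$ and $T'$ agree on $U^k$ for a subspace $U\leq V$, then $\Lambda_f(T')\geq p^{-k\codim U}\Lambda_f(T)$.
\end{lemma}

\begin{proof}
For $g\colon V\to\C$, a linear form $\xi$, and a subspace $W$, Fourier inversion gives
\begin{equation}
\label{eq:positive}
\E_{x\in V,\,h\in W}\,\partial_hg(x)\omega^{-\xi(h)}=\sum_{\eta\in\xi+W^\perp}|\widehat g(\eta)|^2.
\end{equation}
This is nonnegative and can only increase when $W$ shrinks. Let $\Lambda^j(T)$ be the average defining $\Lambda_f(T)$ with $h_1,\ldots,h_j$ restricted to $U$. Using \eqref{eq:positive} in the variable $h_j$ gives $0\leq\Lambda^{j-1}(T)\leq\Lambda^j(T)$. Using it in any other $h_i$ shows that $\Lambda^{j-1}(T)$ is the average of a nonnegative function of $h_j$, so $\Lambda^j(T)\leq p^{\codim U}\Lambda^{j-1}(T)$. The same holds for $T'$, and hence
\[\Lambda_f(T)\leq\Lambda^k(T)=\Lambda^k(T')\leq p^{k\codim U}\Lambda_f(T').\qedhere\]
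\end{proof}

\section{Approximate homomorphisms in the rank metric}
\label{sec:rank}

Let $\Sigma=\{\bx=(x_1,x_2,x_3)\in V^3:x_1+x_2+x_3=0\}$. For $E\subseteq\Sigma$, write $E_1=\{x_1:\bx\in E\}$.

\begin{defn}
A \textbf{split function} on $\Sigma$ is one given in the form $F(\bx)=F_1(x_1)+F_2(x_2)+F_3(x_3)$, with values in a finite-dimensional $\F_p$-vector space. The \textbf{components} $F_j$ are part of the data.
\end{defn}

\begin{thm}
\label{thm:rank}
Let $r$ be small, let $E\subseteq\Sigma$ be large, and let $\Phi$ be a split function, with values in $n\times n$ matrices, such that $\rank\Phi(\bx)\leq r$ on $E$. Then there is an affine map $G$ such that $\rank(\Phi_1(h)-G(h))=O(r)$ for all $h$ in a large subset of $E_1$.
\end{thm}

We start with the case $r=0$ and a fact from linear algebra.

\begin{lemma}
\label{lem:exact}
If a split function $F$ vanishes on a large set $E$, then $F_1$ agrees with an affine map on a large subset of $E_1$.
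\end{lemma}

\begin{proof}
View $E$ as a bipartite graph on the pairs $(x_2,x_3)$. By \eqref{eq:box}, the $4$-cycles $(x_2,x_2',x_3,x_3')$ in this graph form a large subset of $V^4$. The four values of $x_1$ on such a cycle form a quadruple in $E_1$ as in Theorem~\ref{thm:quoted}(i), with $u=F_1$. Each quadruple arises from at most $|V|$ cycles, so that theorem applies.
\end{proof}

\begin{lemma}
\label{lem:inverse}
Let $D$ be an $m\times n$ matrix of rank at most $r$. If $X$ and $Y$ are independent, uniformly random matrices of sizes $n\times r$ and $r\times m$, then $DXYD=D$ with probability at least $p^{-2r^2}$.
\end{lemma}

\begin{proof}
Write $D=D'D''$ with $D'$ injective and $D''$ surjective. A right inverse of $D''$ and a left inverse of $D'$, padded with zeros, give one solution $(X_0,Y_0)$. Any pair with $DX=DX_0$ and $YD=Y_0D$ is also a solution, and each of these two systems of linear equations has rank at most $r^2$.
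\end{proof}

The next lemma is the key step.

\begin{lemma}[Linearization]
\label{lem:linearize}
Let $r$ be small. Let $\Phi$, $A$, $B$ be matrix-valued functions on $\Sigma$, of sizes $n\times n$, $n\times r$, $r\times n$, with $\Phi$ and $A$ split. Suppose that $\Phi=AB$ on a large set $E$. Then we can replace $A_1$ by an affine map, and change each value of $\Phi_1$ by a matrix of rank at most $r$, so that $\Phi=AB$ still holds on a large subset of $E$. The function $B$ and the other components are unchanged.
\end{lemma}

\begin{proof}
Consider the pairs $(\bx,\bx')\in E^2$ with $x_1=x_1'$, parametrized by $(x_1,x_2,x_2')\in V^3$. By the Cauchy--Schwarz inequality they form a large set. For each pair, $D=B(\bx)-B(\bx')$ has only $r$ rows. By Lemma~\ref{lem:inverse} and averaging, there is a single $n\times r$ matrix $N$ such that $DND=D$ for a large set of pairs. At the cost of another factor $p^{2r^2}$, we may assume that the $r\times r$ matrices
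\[M=B(\bx)N\qquad\text{and}\qquad M'=B(\bx')N\]
are the same for all of these pairs. Finally, discard the pairs whose $x_1$ occurs less than half as often as the average element of $V$ does. This leaves a large set $\Omega$ of pairs, and each $x_1$ that occurs in $\Omega$ does so for a large set of $(x_2,x_2')$.

Put $\Pi=M-M'$. On $\Omega$ we have $\Pi=DN$ and so $\Pi D=D$, that is,
\begin{equation}
\label{eq:constant}
(I-\Pi)B(\bx)=(I-\Pi)B(\bx')\qquad\text{for all }(\bx,\bx')\in\Omega.
\end{equation}

Next we show that $A_1\Pi$ is often affine. By averaging, there is $\bt=(0,t,-t)$ such that $(\bx,\bx+\bt)\in\Omega$ for a large set of $\bx$. For these $\bx$, multiplying $\Phi=AB$ on the right by $N$ shows that both brackets in
\[\bigl[A(\bx)M-\Phi(\bx)N\bigr]-\bigl[A(\bx+\bt)M'-\Phi(\bx+\bt)N\bigr]\]
vanish. This expression is a split function of $\bx$. The two copies of $\Phi_1$ cancel, so its first component is $A_1\Pi$. By Lemma~\ref{lem:exact}, $A_1\Pi$ agrees with an affine map $\tilde A_1$ on a large set $S$ of values $x_1$ that occur in $\Omega$.

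For each $x_1\in S$, choose a triple $\bx'(x_1)$ with first coordinate $x_1$ that is paired in $\Omega$ with as many $\bx$ as possible. Then
\[E'=\{\bx:x_1\in S\text{ and }(\bx,\bx'(x_1))\in\Omega\}\]
is a large subset of $E$. On $E'$, equation \eqref{eq:constant} gives
\[A_1(x_1)B(\bx)=\tilde A_1(x_1)B(\bx)+A_1(x_1)(I-\Pi)B(\bx'(x_1)).\]
The last term depends only on $x_1$ and has rank at most $r$. Subtract it from $\Phi_1(x_1)$ for $x_1\in S$, and replace $A_1$ by $\tilde A_1$.
\end{proof}

Linearization will leave an error of the following kind.

\begin{lemma}
\label{lem:bilinear}
Let $s$ be small, and let $K$ and $L$ be linear maps from $V$ to the $n\times s$ and $s\times n$ matrices. If a split function $\Psi$ satisfies $\Psi(\bx)=K(x_1)L(x_2)$ on a large set $E$, then $\Psi_1$ agrees with an affine map on a large subset of $E_1$.
\end{lemma}

\begin{proof}
Write $b(x,y)=K(x)L(y)$, and let $\zeta$ range over the linear functionals on $n\times n$ matrices. By hypothesis,
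\[\E_\zeta\E_{x,y}\,\omega^{\zeta(\Psi_1(x)+\Psi_2(y)+\Psi_3(-x-y)-b(x,y))}\]
is large. Lemma~\ref{lem:sym}, with $\theta=\zeta$, shows that $b(x,y)=b(y,x)$ for a large set of pairs $(x,y)$.

For such a pair, $K(x)L(y)=K(y)L(x)$ has its columns in the column space of $K(y)$ and its rows in the row space of $L(y)$. Given $y$, there are at most $p^{s^2}$ matrices with this property, and the linear map $b(\cdot,y)$ takes no value more often than it takes the value $0$. Hence $b(x,y)=0$ for a large set of pairs. Equivalently, the trilinear form $\zeta(b(x,y))$ has large bias.

By Lemma~\ref{lem:slice} there is a subspace $U\leq V$ of small codimension such that $b(U\times U)$ lies in a space of small dimension. By the pigeonhole principle, there are $y_1,y_2\in V$ and a large subset of $E$ on which $x_1\in y_1+U$, $x_2\in y_2+U$, and $b(x_1-y_1,x_2-y_2)$ is constant. On this subset,
\[\Psi(\bx)=b(x_1,y_2)+b(y_1,x_2)+\text{constant}.\]
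Lemma~\ref{lem:exact} now applies to a split function with first component $\Psi_1-b(\cdot,y_2)$, and $b(\cdot,y_2)$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Lemma~\ref{lem:inverse} and averaging, there are fixed $X,Y$ such that $\Phi=AB$ on a large subset of $E$, where $A=\Phi X$ and $B=Y\Phi$. Both $A$ and $B$ are split.

Since $\Sigma$ is symmetric in its three coordinates, we can apply Lemma~\ref{lem:linearize} to $A_1$, $A_2$, and $A_3$ in turn. After transposing the equation, we can apply it to $B_1$, $B_2$, and $B_3$. We obtain a split function $\Phi'$, with $\rank(\Phi_1'-\Phi_1)\leq2r$ everywhere, such that on a large subset of $E$
\[\Phi'(\bx)=\bigl(A^0+K(x_1)+K'(x_2)\bigr)\bigl(B^0+L(x_1)+L'(x_2)\bigr).\]
Here we have eliminated $x_3$ from the two affine factors, so $A^0,B^0$ are constant and $K,K',L,L'$ are linear. Expand the product and substitute
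\[K'(x_2)L(x_1)=-K'(x_1)L(x_2)+K'(x_3)L(x_3)-K'(x_1)L(x_1)-K'(x_2)L(x_2).\]
All but two of the terms depend on at most one $x_j$, and each has rank at most $r$. Moving them to the left gives a split function $\Psi$, with $\rank(\Psi_1-\Phi_1)=O(r)$ everywhere, such that
\[\Psi(\bx)=K(x_1)L'(x_2)-K'(x_1)L(x_2)=\begin{pmatrix}K(x_1)&-K'(x_1)\end{pmatrix}\begin{pmatrix}L'(x_2)\\L(x_2)\end{pmatrix}\]
on the same subset. Lemma~\ref{lem:bilinear} with $s=2r$ completes the proof.
\end{proof}

\section{Symmetrization and integration}
\label{sec:sym}

\begin{prop}
\label{prop:cubic}
Let $f\colon V\to\C$ be 1-bounded and let $T$ be a trilinear form with $\Lambda_f(T)$ large. Then $\|fe(-P)\|_{U^3}$ is large for some polynomial $P$ of degree at most $3$, which is classical when $p\geq3$.
\end{prop}

\begin{proof}
To \emph{restrict} $T$ to a subspace $U$ will mean to replace it by $T(\pi a,\pi b,\pi c)$, where $\pi\colon V\to U$ is a linear projection. If $U$ has small codimension, then $\Lambda_f(T)$ stays large by Lemma~\ref{lem:positive}.

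\medskip

\noindent\textbf{Symmetrization.} For fixed $x$ and $c$, the quantity $\partial_a\partial_b\partial_cf(x)$ is a product of 1-bounded functions of $a$, $b$, and $a+b$. Lemma~\ref{lem:sym}, with $\theta=(x,c)$, shows that $T(a,b,c)-T(b,a,c)$ has large bias. In the same way, so does $T(a,b,c)-T(a,c,b)$. By Lemma~\ref{lem:slice}, both forms vanish on $U^3$ for some $U$ of small codimension. After restricting to $U$, we may assume that $T$ is symmetric.

For $p=2,3$ we make one more restriction, following \cite[Section 4]{Tid22}. If $p=3$, the map $a\mapsto T(a,a,a)$ is linear. Restricting to its kernel, we may assume that
\begin{equation}
\label{eq:three}
T(a,a,a)=0\qquad\text{for all }a\in V.
\end{equation}
If $p=2$, the map $(a,b)\mapsto T(a,a,b)$ is bilinear. Substitute $c=a+w$ in the definition of $\Lambda_f(T)$. Since $2a=0$, for fixed $x$ and $w$ the quantity $\partial_a\partial_b\partial_{a+w}f(x)$ is again a product of 1-bounded functions of $a$, $b$, and $a+b$. The form becomes $T(a,a,b)+T(a,b,w)$, whose second term is symmetric in $a,b$. By Lemma~\ref{lem:sym}, with $\theta=(x,w)$, the bilinear form $T(a,a,b)-T(a,b,b)$ has large bias and thus small rank. Restricting to its kernel, we may assume that
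\begin{equation}
\label{eq:two}
T(a,a,b)=T(a,b,b)\qquad\text{for all }a,b\in V.
\end{equation}

\medskip

\noindent\textbf{Integration.} It remains to find $P$ with $d^3P=T$, since then $\|fe(-P)\|_{U^3}^8=\Lambda_f(T)$. Let $v_1,\ldots,v_n$ be the standard basis, and write $t_{ijk}=T(v_i,v_j,v_k)$ and $\Delta_i=\Delta_{v_i}$. For $p\geq3$ take the classical cubic
\[P(z)=\sum_{i<j<k}t_{ijk}z_iz_jz_k+\frac12\sum_{i\neq j}t_{iij}z_i^2z_j+\frac16\sum_it_{iii}z_i^3,\]
computed in $\F_p$. When $p=3$ we omit the last sum, as $t_{iii}=0$ by \eqref{eq:three}. Then $d^3P$ and $T$ agree on basis vectors, so they are equal.

For $p=2$, regard the $z_i$ and $t_{ijk}$ as integers in $\{0,1\}$ and take
\[P(z)=\frac12\sum_{i<j<k}t_{ijk}z_iz_jz_k+\frac14\sum_{i<j}t_{iij}z_iz_j+\frac18\sum_it_{iii}z_i\pmod 1.\]
We have $\Delta_iz_i=\pm1$ and $\Delta_i^2=-2\Delta_i$, and \eqref{eq:two} gives $t_{iij}=t_{ijj}$. So for distinct $i,j,k$,
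\[\Delta_i\Delta_j\Delta_kP=\frac{t_{ijk}}2,\qquad\Delta_i^2\Delta_jP=-2\Delta_i\Delta_jP=\frac{t_{iij}}2,\qquad\Delta_i^3P=4\Delta_iP=\frac{t_{iii}}2\pmod1.\]
These are constants, and every $\Delta_h$ is a sum of translates of the operators $\Delta_i$. Hence $P$ has degree at most $3$, and again $d^3P$ agrees with $T$ on basis vectors.
\end{proof}

\section{Proof of main theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Since $\E_h\|\partial_hf\|_{U^3}^8=\|f\|_{U^4}^{16}>\delta^{16}$, the norm $\|\partial_hf\|_{U^3}$ is large for all $h$ in a large set $H$. For $h\in H$, Theorem~\ref{thm:quoted}(ii) gives a polynomial $Q_h$ of degree at most $2$ such that
\begin{equation}
\label{eq:Qh}
\E_x\,\partial_hf(x)e(-Q_h(x))\quad\text{is large.}
\end{equation}
Here we have added a constant to $Q_h$ to make the average real and positive. Put $Q_h=0$ for $h\notin H$, and let $\phi(h)=d^2Q_h$, viewed as a matrix.

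We first run Gowers's Cauchy--Schwarz argument \cite{Gow98}. Let $F(x,y)=1_H(y-x)e(-Q_{y-x}(x))$. By \eqref{eq:Qh}, $\E_{x,y}\ol{f(x)}f(y)F(x,y)$ is large. Apply \eqref{eq:box} and substitute $y=x+h$, $y'=x+h'$, $x'=x-k$. We find a large set of triples $(h,h',k)$ for which $h,h',h+k,h'+k\in H$ and
\[\abs{\E_x\,e\bigl(Q_h(x)-Q_{h'}(x)-Q_{h+k}(x-k)+Q_{h'+k}(x-k)\bigr)}\]
is large. By \eqref{eq:gauss}, the matrix $\phi(h)-\phi(h')-\phi(h+k)+\phi(h'+k)$ has small rank for each of these triples. Fix an $h'$ that occurs with a large set of pairs $(h,k)$. This matrix is then a split function of $(h,k,-h-k)\in\Sigma$ with first component $\phi$. By Theorem~\ref{thm:rank}, there is an affine map $G$ such that $\phi(h)-G(h)$ has small rank for all $h$ in a large set $H'\subseteq H$.

For $h\in H'$, the quantity $\Lambda_{\partial_hf}(\phi(h))=\|(\partial_hf)e(-Q_h)\|_{U^2}^4$ is large by \eqref{eq:Qh}. The bilinear forms $\phi(h)$ and $G(h)$ agree on the kernel of their difference. So Lemma~\ref{lem:positive} shows that $\Lambda_{\partial_hf}(G(h))$ is large for $h\in H'$, and it is nonnegative for every $h$. Write $G(h)(a,b)=T(h,a,b)+G(0)(a,b)$ with $T$ trilinear. Then
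\[\E_h\Lambda_{\partial_hf}(G(h))=\E_{a,b}\,\omega^{-G(0)(a,b)}\,\E_{x,h}\,\partial_h\partial_a\partial_bf(x)\,\omega^{-T(h,a,b)}\]
is large. The inner average is nonnegative by \eqref{eq:positive}, so the right-hand side is at most $\Lambda_f(T)$.

Thus $\Lambda_f(T)$ is large, and Proposition~\ref{prop:cubic} gives a polynomial $P$ of degree at most $3$ with $\|fe(-P)\|_{U^3}$ large. By Theorem~\ref{thm:quoted}(ii), $\abs{\E_xf(x)e(-P(x)-Q(x))}$ is large for some $Q$ of degree at most $2$. When $p\geq3$ both $P$ and $Q$ are classical, so $P+Q$ is the required polynomial.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

The proof does not depend on the resolution of Marton's conjecture. We used Theorem~\ref{thm:quoted} only to turn large quantities into large quantities, and its earlier quasipolynomial versions, which follow from work of Sanders \cite{San12}, do this equally well.

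On the other hand, if we keep Theorem~\ref{thm:quoted} and replace Lemma~\ref{lem:slice} by the linear bound of \cite{Lam25}, then $r=O_p(\log(2/\delta))$ and every loss is polynomial in $\delta$ and $p^{-r^2}$. The bound in Theorem~\ref{thm:inverse} becomes $\exp(-O_p(\log(2/\delta)^2))$. The gap between this and the polynomial bound of \cite{GP26} comes entirely from pigeonholing on matrices with $O(r)$ rows and columns.

Lemma~\ref{lem:inverse} is special to matrices, so the argument does not immediately extend to the higher norms.

\begin{question}
Is there a substitute for Lemma~\ref{lem:inverse} for $k$-linear forms of bounded partition rank that gives a comparably short proof of the analogue of Theorem~\ref{thm:rank}?
\end{question}

\end{document}
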